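\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
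\newcommand{\Rp}{\Rep^{\C}_{\lambda\text{-poly}}}

\begin{document}

\title{Representations of Levi subgroups versus the integral Schubert basis of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Littlewood--Richardson numbers govern both the tensor products of polynomial representations of $\GL_r$ and the cup products on the Grassmannian $\Gr(r,n)$. This is expressed by a ring homomorphism
$$\Rep_{\rm poly}(\GL_r)\to H^*(\Gr(r,n),\Z).$$
It identifies the structure constants because its source has a basis of representations, closed under tensor products up to direct sums, whose members go to distinct Schubert classes or to zero.

Let $G$ be a connected complex reductive group, $P$ a standard parabolic subgroup with Levi subgroup $L$, and $V(\lambda)$ an almost faithful irreducible $G$-module. From the Springer morphism $\theta_\lambda:G\to\frg$, Kumar [Ku, Theorem 5] obtained a subalgebra $\Rp(L)$ of the complexified representation ring and a surjective homomorphism
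$$\xi^P_\lambda:\Rp(L)\to H^*(G/P,\C),$$
compatible with inclusions of parabolic subgroups. Kumar--Rogers [KR] and Kumar--Xie [KX] computed $\xi^P_\lambda$ for maximal $P$ in most types, and proved stable injectivity results for the classical groups. The problem was discussed earlier by Tamvakis [T], who attributes to Knutson the idea of defining polynomial representations by a Cayley transform. Outside type $A$, these works deal with virtual characters and provide no basis of representations matching the Schubert basis.

For $\GL_n/B$ such a basis is given by the Schubert polynomials, which are characters of modules by Kra\'skiewicz--Pragacz [KP]. The analogues of Billey--Haiman [BH] for the other classical groups involve infinitely many additional variables.

{\it Our purpose is to strengthen Kumar's theorem to an equality of tensor product and cup product structure constants, over $\Z$, for every flag variety, and to show how far this strengthening can go.}

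Suppose that $G$ is not semisimple. This condition is necessary, and it can be arranged without changing $G/P$ by passing to $G\times\C^*$. Our main result (cf.\ Theorem \ref{main}) is that $\Rp(L)$ has a basis consisting of actual $L$-modules, such that tensor products of members, and restrictions to smaller Levi subgroups, are direct sums of members. After $\theta_\lambda$ is multiplied by a suitable integer, $\xi^P_\lambda$ sends one member $M_w$ to each Schubert class $\epsilon_w$ and all other members to zero. Thus
$$M_u\otimes M_v\simeq\bigoplus_w M_w^{\oplus c_{u,v}^w}\oplus(\text{members sent to }0),\qquad\text{where }\ \epsilon_u\epsilon_v=\sum_w c^w_{u,v}\epsilon_w .$$
The basis is not canonical. Its construction uses the numbers $c^w_{u,v}$, so it is not a new rule for computing them.

The remaining feature of the classical theorem is that the $M_w$ are irreducible. We show in Section 5 that, if $\dim G/P\geq2$, this is possible exactly in the classical case (cf.\ Theorem \ref{irred}). In Section 6 we show that, for all maximal parabolic subgroups in types $D$ and $E$, it cannot be achieved by any other subring of $\Rep(L)$ and any other homomorphism either (cf.\ Theorem \ref{nogo}). We do not settle this last question, about arbitrary homomorphisms, for the remaining flag varieties.

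In Section 7 we replace the polynomial subring by the whole representation ring. For simply connected $G$, compatible surjections $\Rep(L)\otimes k\to H^*(G/P,k)$ exist if and only if the bad primes of $G$ are invertible in $k$ (cf.\ Theorem \ref{good}). Outside type $A$, the optimal coefficient ring is attained by extending $\xi^P_\lambda$ for $V(\lambda)$ of least Dynkin index, the choice proposed in [Ku, \S1].

\section{Notation}

Throughout, $G$ is connected and reductive over $\C$ and is not a torus. We fix a maximal torus and a Borel subgroup $T\subset B$, with character group $X=X(T)\subset\frt^*$ and Weyl group $W$. The simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$ ($1\leq i\leq\ell$) are numbered as in [Bo], and the $\omega_i$ are taken in the span of the roots. For a standard parabolic subgroup $P$ (possibly $G$), let $L\supset T$ be its Levi subgroup and $W^P$ the set of minimal representatives of $W/W_L$. The class $[M]\in\Rep(L)$ of a module is identified with its character on $T$. We write $\N\cB$ for the set of nonnegative integral combinations of a set $\cB$.

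Let $\epsilon_w\in H^{2\ell(w)}(G/B,\Z)$ be the Schubert classes, with structure constants $c^w_{u,v}\geq0$. We identify $H^*(G/P,\Z)$ with the span of $\{\epsilon_w\}_{w\in W^P}$, which is the ring of $W_L$-invariants. Let $\beta:S(\frt^*)\to H^*(G/B,\C)$ be the Borel homomorphism, with $\beta(\omega_i)=\epsilon_{s_i}$, and let $\partial_if=(f-s_if)/\alpha_i$. By [BGG], the $\partial_i$ preserve $\ker\beta$, and there are homogeneous $q_w\in\Q[\alpha_1,\dots,\alpha_\ell]$ of degree $\ell(w)$ with
\begin{equation}\label{bgg}
\beta(q_w)=\epsilon_w,\qquad \partial_iq_w=\begin{cases}q_{ws_i}&\text{if }ws_i<w,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Springer Morphism and Positivity}

Let $V=V(\lambda)$ be irreducible and almost faithful, so that $\frg\subset\End V$. The Springer morphism $\theta=\theta_\lambda$ is the map $G\to\End V$ followed by the orthogonal projection to $\frg$ for the form $\tr(xy)$. It maps $T$ dominantly and $W$-equivariantly to $\frt$ (cf.\ [Ku, \S\S3--4]), and so gives an embedding $\theta^*:S(\frt^*)\to\C[T]$. By definition,
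$$\Rp(L)=\theta^*\bigl(S(\frt^*)^{W_L}\bigr),\qquad \xi^P_\lambda=\beta\circ(\theta^*)^{-1}.$$

Write $[V]=\sum_\nu n_\nu e^\nu$. The trace form on $\frt$ is $\sum n_\nu\nu^2$; let $(\,,)$ be the dual form, which is rational on $X$. Since $\tr(\theta(t)y)=\tr(ty)$ for $t\in T$ and $y\in\frt$, we have (cf.\ also [R])
\begin{equation}\label{theta}
\theta^*(\mu)=\sum_\nu n_\nu(\mu,\nu)\,e^\nu\qquad(\mu\in\frt^*).
\end{equation}
Hence $A^P:=\theta^*\bigl(S(X\otimes\Q)^{W_L}\bigr)$ is a $\Q$-form of $\Rp(L)$ contained in $\Rep(L)\otimes\Q$. It inherits a grading $A^P=\bigoplus_d A^P_d$. For $P\subset Q$, restriction of characters is the inclusion $A^Q\subset A^P$. All the $\xi^P_\lambda$ are restrictions of $\xi:=\xi^B_\lambda$.

{\it In the rest of this section and in the next, $G$ is not semisimple unless stated otherwise.} By Schur's lemma, the center of $\frg$ then consists of the scalar operators on $V$. Therefore $z:=[V]=\theta^*(\tr)$ lies in $A^G_1$, and
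$$A^B=\Q[z,\bar\alpha_1,\dots,\bar\alpha_\ell],\qquad \bar\alpha_i:=\theta^*(\alpha_i),\qquad \xi(z)=0.$$
Let $\delta:A^B\to\Q$ be the homomorphism $z\mapsto1$, $\bar\alpha_i\mapsto0$. For a rational number $r>0$, let $\sigma_r$ be the automorphism $z\mapsto z$, $\bar\alpha_i\mapsto r\bar\alpha_i$, and let $\kappa_r$ be multiplication by $r^d$ in degree $d$. These automorphisms commute and preserve each $A^P_d$.

\begin{definition}
An {\it admissible cone} in $A^P$ is a sequence $C$ of convex cones $C_d\subset A^P_d$ ($d\geq0$), containing $0$, such that $C_dC_e\subset C_{d+e}$ and $z^d$ is an interior point of $C_d$.
\end{definition}

For $f\in A^P_d$ we have $\sigma_rf\to\delta(f)z^d$ as $r\to0$. So, for admissible $C$,
\begin{equation}\label{small}
\delta(f)>0\quad\Longrightarrow\quad\sigma_rf\in C_d\ \text{ for all small }r.
\end{equation}

\begin{lemma}\label{cone}
The elements of the spaces $A^P_d$ which are nonnegative combinations of irreducible characters of $L$ form an admissible cone.
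\end{lemma}

\begin{proof}
Only the condition on $z^d$ needs proof. Let $f=\theta^*(F)\in A^P_d$. By Chevalley's restriction theorem, $F$ extends to an $L$-invariant polynomial on $\frl$. Composing with the orthogonal projection $\End V\to\frl$ gives a homogeneous polynomial of degree $d$ on $\End V$. Its pullback to $L$ is a class function which agrees with $f$ on $T$ and is a combination of matrix coefficients of $V^{\otimes d}$. So $f$ involves only those irreducible $L$-modules that occur in $V^{\otimes d}$. Each of these has a positive coefficient in $z^d$.
\end{proof}

The value of $r$ in \eqref{small} depends on $f$. We now construct an infinite basis for which one value suffices.

\begin{proposition}\label{aux}
The algebra $A^P$ has a homogeneous basis $\cE^P\ni1$ with the following properties.

(a) Products of members lie in $\N\cE^P$, and the ring $\Z\cE^P$ is finitely generated.

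(b) The cone spanned by $\cE^P$ is admissible.

(c) For each admissible cone $C$ in $A^P$, we have $\sigma_r\cE^P\subset C$ for all small $r$.
\end{proposition}

\begin{proof}
By Chevalley's theorem on reflection groups, $A^P$ is a polynomial ring $\Q[z,g_1,\dots,g_\ell]$ with $g_i$ homogeneous of degree $d_i\geq1$. Adding a multiple of $z^{d_i}$ to $g_i$, we arrange that $0<\delta(g_i)<2^{-d_i}/\ell$. Define the following variants of the Chebyshev polynomials: $h_k=0$ for $k<0$, $h_0=1$, and
\begin{equation}\label{rec}
h_k=zh_{k-1}-\sum_i g_ih_{k-d_i}\qquad(k\geq1).
\end{equation}
Let $\cE^P$ consist of the products $gh_k$, where $k\geq0$ and $g$ is a monomial in the $g_i$. Since $h_k$ is monic of degree $k$ in $z$, this is a $\Z$-basis of $\Z[z,g_1,\dots,g_\ell]$.

(a) By \eqref{rec}, $h_k$ is the weighted count of tilings of a row of $k$ boxes, by tiles of length $1$ and weight $z$ and tiles of length $d_i$ and weight $-g_i$. Sort the tilings of $j+k$ boxes according to the tile, if any, which covers both box $j$ and box $j+1$. This gives
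$$h_jh_k=h_{j+k}+\sum_i g_i\sum_{a=1}^{d_i-1}h_{j-a}\,h_{k-d_i+a}.$$
By induction on $j+k$, we get $h_jh_k\in\N\cE^P$.

(b) By \eqref{rec}, the member $gh_k$ with $k\geq1$ occurs in $z\cdot gh_{k-1}$, and the member $gg_i$ occurs in $z\cdot gh_{d_i-1}$. By (a) and induction on $d$, every member of degree $d$ has a positive coefficient in $z^d$.

(c) By \eqref{small}, for all small $r$ the admissible cone $C'=\sigma_r^{-1}C$ contains every $g_i$ and every $\frac1\ell(z/2)^{d_i}-g_i$. Write $f\geq f'$ for $f-f'\in C'$. We claim that $h_k\geq\frac z2h_{k-1}\geq0$ for all $k$. This is clear for $k\leq0$. If $k\geq1$ and it holds for all smaller indices, then
$$g_ih_{k-d_i}\leq\tfrac1\ell\,(z/2)^{d_i}h_{k-d_i}\leq\tfrac1\ell\,(z/2)\,h_{k-1},$$
and \eqref{rec} gives the claim for $k$. Thus $C'$ contains all the $h_k$ and $g_i$, and hence $\cE^P$.
\end{proof}

\section{Main Result}

We first choose lifts of the Schubert classes. The formula is modeled on the Cauchy formula for double Schubert polynomials.

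\begin{lemma}\label{lifts}
There are $p_w\in A^B_{\ell(w)}$ $(w\in W)$, with $p_1=1$, such that:

(a) $\xi(p_w)=\epsilon_w$ and $\delta(p_w)>0$.

(b) $p_w-s_ip_w$ equals $\bar\alpha_ip_{ws_i}$ if $ws_i<w$, and $0$ otherwise. In particular, $p_w\in A^P$ for $w\in W^P$.

(c) For $u,v\neq1$, the element $k_{u,v}:=p_up_v-\sum_wc^w_{u,v}p_w$ of $\ker\xi$ satisfies $\delta(k_{u,v})>0$.
\end{lemma}

\begin{proof}
Fix an integer $c$ larger than all the sums $\sum_wc^w_{u,v}$, and put
$$p_w=\sum_{\substack{w=xy\\ \ell(w)=\ell(x)+\ell(y)}}c^{-\ell(x)^2}z^{\ell(x)}\,\theta^*(q_y).$$
Then $\xi(p_w)=\epsilon_w$ and $\delta(p_w)=c^{-\ell(w)^2}$, which proves (a). If $ws_i>w$, no term has $ys_i<y$. If $ws_i<w$, the terms with $ys_i<y$ correspond bijectively, by $(x,y)\mapsto(x,ys_i)$, to the terms of $p_{ws_i}$. So (b) follows from \eqref{bgg}. Finally, with $a=\ell(u)\geq1$ and $b=\ell(v)\geq1$,
\[\delta(k_{u,v})=c^{-(a+b)^2}\Bigl(c^{2ab}-\sum_wc^w_{u,v}\Bigr)>0.\qedhere\]
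\end{proof}

\begin{lemma}\label{simplex}
Let $\delta$ be a nonzero linear form on a finite dimensional $\Q$-vector space, and $F$ a finite subset on which $\delta>0$. Then the space has a basis $\cK$ on which $\delta>0$ and such that $F\subset\N\cK$.
\end{lemma}

\begin{proof}
Choose $e$ with $\delta(e)=1$ and a basis $v_1,\dots,v_n$ of $\ker\delta$. Put $v_0=-(v_1+\dots+v_n)$. For a large integer $a$, the convex hull of the basis $\{e+av_j\}_{0\leq j\leq n}$ contains $f/\delta(f)$ for all $f\in F$. Divide this basis by a common denominator of the coordinates of the elements of $F$.
\end{proof}

For an integer $m\geq1$, replacing $\theta_\lambda$ by $m\theta_\lambda$ leaves $\Rp(L)$ unchanged and replaces $\xi^P_\lambda$ by
$$\xi^P_{\lambda,m}:=\xi^P_\lambda\circ\kappa_m^{-1}.$$

\begin{theorem}\label{main}
Let $G$ be a connected reductive group which is not semisimple, and let $V(\lambda)$ be any almost faithful irreducible $G$-module. There exist an integer $m\geq1$ and, for every standard parabolic subgroup $P$, a set $\cM^P$ of finite dimensional $L$-modules containing the trivial module, with the following properties.

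(a) The classes of the members of $\cM^P$ form a basis of $\Rp(L)$. The tensor product of two members is isomorphic to a direct sum of members.

(b) For $P\subset Q$, the restriction to $L$ of a member of $\cM^Q$ is isomorphic to a direct sum of members of $\cM^P$.

(c) There are members $M_w$ $(w\in W^P)$ with $\xi^P_{\lambda,m}[M_w]=\epsilon_w$, and $\xi^P_{\lambda,m}$ vanishes on all other members.

(d) The character of $M_w$ is independent of $P$, and $[M_w]-s_i[M_w]=m\bar\alpha_i[M_{ws_i}]$ whenever $ws_i<w$.

In particular, $\xi^P_{\lambda,m}$ maps the subring $\Z\cM^P\subset\Rep(L)$ onto $H^*(G/P,\Z)$, and $M_w$ occurs exactly $c^w_{u,v}$ times in the decomposition of $M_u\otimes M_v$ into members of $\cM^P$.
\end{theorem}

\begin{proof}
Let $N=\dim G/B$. We construct homogeneous bases $\cB^P=\bigsqcup_d\cB^P_d$ of $A^P$, consisting of the $p_w$ ($w\in W^P$) and of elements of $\ker\xi$, such that
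\begin{equation}\label{closed}
\cB^P\cdot\cB^P\subset\N\cB^P,\qquad \cB^Q\subset\N\cB^P\quad\text{for }P\subset Q.
\end{equation}
We then turn them into modules by one automorphism.

\smallskip
{\it Step 1: degrees at most $N$.} Put $\cB^P_0=\{1\}$. For $1\leq d\leq N$ we shall take
$$\cB^P_d=\{p_w:w\in W^P,\ \ell(w)=d\}\sqcup\cK^P_d,$$
where $\cK^P_d$ is a basis of $I^P_d:=A^P_d\cap\ker\xi$ on which $\delta>0$. Any such set is a basis of $A^P_d$. We choose $\cK^P_d$ by induction on $d$ and, for fixed $d$, by descending induction on $P$. Let $F$ be the finite set formed by:
\begin{itemize}
\item the $k_{u,v}$ of degree $d$ with $u,v\in W^P\setminus\{1\}$;
\item the products $\cK^P_j\cdot\cB^P_{d-j}$ with $0<j<d$;
\item the sets $\cK^Q_d$ with $Q\supsetneq P$.
\end{itemize}
Then $F\subset I^P_d$, and $\delta>0$ on $F$ by Lemma \ref{lifts} and the multiplicativity of $\delta$. Also $\delta\neq0$ on $I^P_d$, since $z^d\in I^P_d$. Lemma \ref{simplex} gives $\cK^P_d$ with $F\subset\N\cK^P_d$. As $p_up_v=\sum c^w_{u,v}p_w+k_{u,v}$, the inclusions \eqref{closed} hold in degrees at most $N$.

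\smallskip
{\it Step 2: degrees above $N$.} By descending induction on $P$, we choose bases of the form $\cF^P=(\kappa_D\sigma_r)^{-1}\cE^P$, with $D$ and $r$ depending on $P$, such that
\begin{equation}\label{absorb}
\cB^P_{\leq N}\subset\N\cF^P,\qquad\cF^Q\subset\N\cF^P\quad\text{for }Q\supsetneq P.
\end{equation}
Any basis of this form again has the three properties in Proposition \ref{aux}.

Let $C$ be the cone spanned by $\cE^P$. It is admissible in $A^P$, so $C\cap A^Q$ is admissible in $A^Q$. By \eqref{small} and Proposition \ref{aux}(c), for small $r$ the map $\sigma_r$ takes the finite set $\cB^P_{\leq N}$ and all the $\cF^Q$ with $Q\supsetneq P$ into $C$. Fix such an $r$. Each ring $\Z\cF^Q$ is generated by finitely many homogeneous elements of positive degree. For a sufficiently divisible integer $D$, the map $\kappa_D\sigma_r$ takes these generators and $\cB^P_{\leq N}$ into the ring $\Z\cE^P$. It then takes $\cB^P_{\leq N}$ and the $\cF^Q$ into $C\cap\Z\cE^P\subset\N\cE^P$. This is \eqref{absorb}.

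For $d>N$ put $\cB^P_d=\cF^P_d$. These elements lie in $\ker\xi$ for reasons of degree. We have $\cB^P\subset\N\cF^P$, and $\N\cF^P$ is closed under products. So a product of two members of $\cB^P$ of total degree $d>N$ lies in $\N\cF^P_d=\N\cB^P_d$. Together with \eqref{absorb}, this proves \eqref{closed} in all degrees.

\smallskip
{\it Step 3: passage to modules.} By Lemma \ref{cone} and Proposition \ref{aux}(c), there is an integer $n\geq1$ such that, for every $P$, all members of $\sigma_{1/n}\cF^P$ are nonnegative rational combinations of irreducible characters of $L$. For sufficiently divisible $m$, the automorphism $\tau=\kappa_{nm}\sigma_{1/n}$ takes the generators of each ring $\Z\cF^P$ into $\Rep(L)$. Then $\tau\cF^P$ consists of classes of $L$-modules, and hence so does $\tau\cB^P$. Let $\cM^P$ be the set of modules with classes $\tau\cB^P$, and let $[M_w]=\tau p_w$.

Properties (a) and (b) follow from \eqref{closed}, since an $L$-module is determined by its character. We have $\tau z=nmz$, $\tau\bar\alpha_i=m\bar\alpha_i$ and $\xi(z)=0$. Hence $\xi\kappa_m^{-1}\tau=\xi$, which gives (c). Applying $\tau$ to Lemma \ref{lifts}(b) gives (d).
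\end{proof}

\begin{remark}\label{necessary}
(a) The hypothesis on $G$ is necessary. If $G$ is semisimple, then $\theta(1)=0$, so the component of $\xi[M]$ in $H^0$ is $\dim M$. No module can then map to a Schubert class of positive degree. In this case the theorem applies to $G\times\C^*$, with $\C^*$ acting on $V(\lambda)$ by scalars.

(b) One cannot always take $m=1$. Let $G=\mathrm{GSp}_{2n}$, $n\geq2$, and $V=\C^{2n}$. Distinct graded pieces of $A^B$ have distinct central characters, so the homogeneous components of an integral element are integral. By \eqref{theta}, a lift of $\epsilon_{s_1}$ of degree one has coefficients $b+\frac12$, $b$ and $b-\frac12$ for some $b$. So $\epsilon_{s_1}$ has no integral lift under $\xi$.
\end{remark}

\section{Determination of the cases with irreducible $M_w$}

In the following result $G$ may be semisimple, and no closure under tensor products is assumed.

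\begin{theorem}\label{irred}
Let $V=V(\lambda)$ be almost faithful and irreducible, and let $\dim G/P\geq2$. The following are equivalent.

(a) For every $w\in W^P$, some irreducible $L$-module in $\Rp(L)$ is sent by $\xi^P_\lambda$ to a positive multiple of $\epsilon_w$.

(b) The same holds for all $w\in W^P$ with $\ell(w)\leq2$.

(c) $G$ maps onto $\GL(V)$, and $P$ is maximal.
\end{theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) is the classical case [Ku, Theorem 8], and (a)$\Rightarrow$(b) is trivial. Assume (b). By Remark \ref{necessary}(a), $G$ is not semisimple. An irreducible module has a central character, so its class is homogeneous.

{\it Degree one.} Let $s_i\in W^P$, and let $U$ be irreducible with $\xi[U]=a\epsilon_{s_i}$, $a>0$. Let $y\in\frt$ be defined by $\nu(y)=(\omega_i,\nu)$. It is central in $\frl$ and not in $\frg$. The kernel of $\xi$ in degree one is spanned by $z$, so \eqref{theta} gives
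$$[U]=\sum_\nu n_\nu\bigl(a\nu(y)+b\bigr)e^\nu$$
for some $b$. The numbers $a\nu(y)+b$ are nonnegative. They are nonzero for only one value of $\nu(y)$, because $y$ is a scalar on $U$. So $y$ has exactly two eigenspaces $V_+,V_-$ in $V$, and $[U]$ is proportional to $[V_+]$, where $V_+$ has the larger eigenvalue. The weight $\lambda$ occurs in $V_+$ with multiplicity one. Hence $U\simeq V_+$ is the irreducible $L$-module of highest weight $\lambda$. This module does not depend on $i$, so $i$ is unique and $P$ is maximal. The lowest eigenspace $V_-$ is then also irreducible under $L$, and $[V_+],[V_-]$ span $A^P_1$.

{\it Degree two.} Let $\frl_j$ be the simple ideals of $\frl$. Let $\Omega_j=\sum x\otimes x$, summed over a basis of $\frl_j$ orthonormal for the trace form. The pullback under $\theta$ of the quadratic trace form of $\frl_j$ is $t\mapsto\sum\tr(xt)^2=\tr(\Omega_jt\,|\,V\otimes V)$. These functions and the products of $[V_+],[V_-]$ span $A^P_2\otimes\C$. By (b), this space contains an irreducible character. It has the form
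\begin{equation}\label{three}
t\mapsto\sum_{(E,F)}\tr\bigl((c_{E,F}+e_{E,F}\,\Omega)\,t\ \big|\ E\otimes F\bigr),\qquad\Omega=\sum_ja_j\Omega_j,
\end{equation}
where $(E,F)$ runs over $(V_+,V_+)$, $(V_+,V_-)$, $(V_-,V_-)$, with $e_{E,F}=1,2,1$ respectively, and $a_j,c_{E,F}\in\C$.

The element $y$ has different eigenvalues on these three tensor products, so two of the terms in \eqref{three} vanish. Each $\Omega_j$ is a difference of Casimir operators, hence a scalar on each isotypic component of $E\otimes F$. So in a vanishing term the operator $c_{E,F}+e_{E,F}\Omega$ is itself zero.

Write $E=\bigotimes E_j$ and $F=\bigotimes F_j$, with $E_j,F_j$ irreducible $\frl_j$-modules. Then $\Omega_j$ acts only on the factor $E_j\otimes F_j$. It is traceless, and it is nonzero if $E_j$ and $F_j$ are both nontrivial. Suppose that some $\frl_j$ acts nontrivially on both $V_+$ and $V_-$. A vanishing term then forces $a_j=0$. So the surviving term is the character of $E_j\otimes F_j$ times a function of the other factors. But $E_j\otimes F_j$ has nonisomorphic constituents, as $\Omega_j$ is not a scalar on it. This contradicts the irreducibility of \eqref{three}.

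Thus each $\frl_j$ acts trivially on $V_+$ or on $V_-$. The $L$-modules $\Hom(V_-,V_+)$ and $\Hom(V_+,V_-)$ are therefore irreducible. They contain the nilradicals of $\mathfrak p$ and of its opposite, so they are contained in $\frg$. They generate $\mathfrak{sl}(V)$, and hence $\frg=\mathfrak{gl}(V)$.
\end{proof}

\section{Arbitrary homomorphisms for $G$ of type $D$ or $E$ and $P$ any maximal parabolic}

\begin{definition}
An {\it irreducible model} of $G/P$ over a complex reductive group $H$ is a subring of $\Rep(H)$ spanned by irreducible modules, together with a ring homomorphism $\phi$ from it to $H^*(G/P,\Z)$, which sends one irreducible module $U_a$ to each Schubert class $a$ and the other irreducible modules to $0$.
\end{definition}

Let $P$ be the maximal parabolic subgroup of the node $i$, and suppose that a model is given. Put $\eta=\epsilon_{s_i}$ and $U=U_\eta$. Write $\gamma\leq\gamma'$ if $\gamma'-\gamma$ is a nonnegative combination of Schubert classes. The subring contains all submodules of the tensor powers of $U$, and $E\subset F$ implies $0\leq\phi(E)\leq\phi(F)$. Since $\eta$ is ample, every Schubert class in $H^{2k}$ occurs in $\eta^k$.

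\begin{lemma}\label{scalar}
Suppose that $\phi(S^2U)=0$ or $\phi(\Lambda^2U)=0$.

(a) The symmetric group $S_j$ acts on $\Hom_H(U_a,U^{\otimes j})$ by a character which does not depend on $a$.

(b) If $a\neq b$ are Schubert classes in $H^{2k}$ and a Schubert class $c$ occurs in both $\eta a$ and $\eta b$, then $\dim G/P\leq2k$.
\end{lemma}

\begin{proof}
(a) For $j\geq2$, one of the eigenspaces $S^2U\otimes U^{\otimes(j-2)}$, $\Lambda^2U\otimes U^{\otimes(j-2)}$ of the transposition $(12)$ is killed by $\phi$, and so contains no $U_a$. Hence $(12)$ and all its conjugates act by one fixed sign.

(b) By (a), $\phi$ kills one of $S^2(U^{\otimes k})$ and $\Lambda^2(U^{\otimes k})$. Both contain $U_{a'}\otimes U_{a''}$ for any distinct Schubert classes $a',a''\in H^{2k}$. So $a'a''=0$. Every Schubert class $a'\in H^{2k}$ differs from $a$ or from $b$, and therefore $a'c=0$. Thus $\eta^kc=0$. As $\eta$ is ample, $2k+1>\dim G/P$.
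\end{proof}

\begin{proposition}\label{og}
For $n\geq4$, the orthogonal Grassmannian $Y=\OG(2,2n)$ has no irreducible model over any $H$.
\end{proposition}

\begin{proof}
Let $x,y$ be the Chern roots of the dual of the tautological bundle $\mathcal S$. Then $\eta=x+y$ and $\epsilon_{s_1s_2}=xy$. By Chevalley's formula,
\begin{equation}\label{chev}
\eta^2=\sum_j\epsilon_{s_js_2},\qquad\eta\,xy=\sum_{j\neq1}\epsilon_{s_js_1s_2},
\end{equation}
where $j$ runs over the neighbors of the node $2$. There are two neighbors if $n\geq5$ and three if $n=4$.

Suppose there is a model. The class $\epsilon_{s_3s_1s_2}$ occurs in both $\eta\epsilon_{s_1s_2}$ and $\eta\epsilon_{s_3s_2}$, and $\dim Y=4n-7>4$. By Lemma \ref{scalar}, $\phi(S^2U)$ and $\phi(\Lambda^2U)$ are both nonzero. Their sum is $\eta^2$. So one of them equals $xy$, after applying triality if $n=4$.

Let $\mathsf s_\mu,\mathsf e_j,\mathsf h_j$ be the Schur, elementary and complete symmetric functions, and $\mathbb S_\mu$ the Schur functors. Define a ring homomorphism $\psi$ on symmetric functions by $\psi(\mathsf s_\mu)=\phi(\mathbb S_\mu U)$ if $\phi(\Lambda^2U)=xy$, and by $\psi(\mathsf s_\mu)=\phi(\mathbb S_{\mu'}U)$ otherwise, where $\mu'$ is the conjugate partition. Then $\psi(\mathsf s_\mu)\geq0$, $\psi(\mathsf e_1)=x+y$ and $\psi(\mathsf e_2)=xy$.

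We claim that $\psi(\mathsf e_3)=0$. Let $\deg$ denote the degree of a class on $Y$ with respect to $\eta$. In $\Gr(2,2n)$, the class of $Y$ is $4xy(x+y)$ and the class of $\Gr(2,2n-1)$ is $xy$. So for $j=1,2$,
$$\deg\bigl((xy)^j\bigr)=4\deg\Gr(2,2n-1-j)=4\,\mathrm{Cat}_{2n-3-j},$$
where $\mathrm{Cat}_k$ is the $k$-th Catalan number. We have $\mathrm{Cat}_{2n-4}>2\,\mathrm{Cat}_{2n-5}$ for $n\geq4$. Since $\mathsf e_2^2-\mathsf e_1\mathsf e_3=\mathsf s_{(2,2)}$, it follows that
$$\deg\psi(\mathsf e_3)\leq\deg\bigl((xy)^2\bigr)<\tfrac12\deg(\eta\,xy).$$
On the other hand $0\leq\psi(\mathsf e_3)\leq\eta\,xy$. By \eqref{chev}, $\eta\,xy$ is a single Schubert class or a sum of two exchanged by a diagram automorphism. This proves the claim. Then $\psi(\mathsf e_j)\leq\psi(\mathsf e_3\mathsf e_1^{j-3})=0$ for $j\geq3$, and so $\psi(f)=f(x,y)$ for every symmetric function $f$.

For $n-1\leq j\leq2n-3$, the $j$-th Chern class $\mathsf h_j(x,y)$ of the quotient bundle is twice a Schubert class $\tau_j$ (cf.\ [BKT, \S3]). Put $\tau=\tau_{n-1}$. Let $E$ be the module $S^{n-1}U$ or $\Lambda^{n-1}U$ which defines $\psi(\mathsf h_{n-1})$. Then $E\simeq U_\tau^{\oplus2}\oplus K$ with $\phi(K)=0$. Apply the Adams operation $\Psi=S^2-\Lambda^2$, which is additive and squares the eigenvalues. Since $\phi(K\otimes K)=0$, we get
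$$2\phi(\Psi U_\tau)=\phi(\Psi E)=\pm\mathsf h_{n-1}(x^2,y^2)=\pm c_{2n-2}(\mathcal S^\perp/\mathcal S)=0,$$
because $\mathcal S^\perp/\mathcal S$ has rank $2n-4$. Hence $\tau^2=2\phi(\Lambda^2U_\tau)$ is divisible by $2$. However,
$$8\int_Y\tau^2\tau_{2n-5}=4\int_{\Gr(2,2n-1)}\mathsf h_1\mathsf h_{n-1}^2\mathsf h_{2n-5}=8 .$$
Indeed, the last integral is the dimension of the $\SL_2$-invariants in the tensor product of the symmetric powers of $\C^2$ of orders $1,n-1,n-1,2n-5$. This is $2$ by the Clebsch--Gordan rule. So $\int_Y\tau^2\tau_{2n-5}=1$, a contradiction.
\end{proof}

\begin{theorem}\label{nogo}
Let $[G,G]$ be simple of type $D_n$ $(n\geq4)$, $E_6$, $E_7$ or $E_8$, and let $P$ be maximal. Then $G/P$ has no irreducible model over $L$. If $G/P$ is not a quadric, it has none over any reductive group.
\end{theorem}

\begin{proof}
A subdiagram containing the node $i$ gives a flag variety $Y$ which is a Schubert variety of $G/P$. Restriction to $Y$ sends $\epsilon_w$ to the class of the same name if $w$ is in the Weyl group of the subdiagram, and to $0$ otherwise. So a model of $G/P$ gives a model of $Y$. If $i$ is not an end node, it is the node $2$ of a subdiagram of type $D$ and rank at least $4$, and Proposition \ref{og} applies.

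Let $i$ be an end node, and suppose there is a model. Then $\eta^2$ is a single Schubert class, so the hypothesis of Lemma \ref{scalar} holds. Also, $i$ is the node $1$ of a subdiagram $D_{k+1}$ with $k\geq3$, for which $Y$ is the quadric of dimension $2k$. Its two middle Schubert classes $a,b$ satisfy $\eta a=\eta b\neq0$ on $Y$. Applying Lemma \ref{scalar}(b) to the classes of the same name on $G/P$, we get $G/P=Y$. Thus $[\frl,\frl]=\mathfrak{so}_{2k}$. It remains to exclude a model over $H=L$ in this case.

Let $\zeta$ be a central element of the enveloping algebra of $\frl$, of degree less than $2k$. For $I\subset\{1,\dots,2k\}$, let $\zeta_I$ be its action on $U^{\otimes2k}$ when $\frl$ acts only on the factors in $I$. Expanding gives $\zeta_I=\sum_{J\subset I}\zeta^J$, where $\zeta^J$ collects the terms involving exactly the factors in $J$. For $|J|=2k$ we have $\zeta^J=0$. By M\"obius inversion,
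\begin{equation}\label{alt}
\sum_I(-1)^{|I|}\zeta_I=0.
\end{equation}
The $\zeta_I$ commute with $L$, so they act on $M=\Hom_L(U_{\rm pt},U^{\otimes2k})$, where pt is the class of a point. By Lemma \ref{scalar}(a), the action of $\zeta_I$ on $M$ depends only on $j=|I|$. It is semisimple, and its eigenvalues are the scalars by which $\zeta$ acts on the $U_c$, for $c$ a Schubert class in $H^{2j}$. Indeed, these are exactly the constituents $E$ of $U^{\otimes j}$ with $\phi(E\otimes U^{\otimes(2k-j)})\neq0$.

For $j\neq k$ there is only one such $c$, so $\zeta_I$ is a scalar on $M$. By \eqref{alt} the same is true for $j=k$. So $\zeta$ acts by the same scalar on $U_a$ and $U_b$. But the center of the enveloping algebra of $\frl$ is generated in degrees at most $2k-2$, and it separates the irreducible $L$-modules. Hence $U_a\simeq U_b$, a contradiction.
\end{proof}

\section{Extension of $\xi^P_\lambda$ to the full representation ring}

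{\it In this section $G$ is semisimple and simply connected.} The torsion primes of a simple factor are $2$ for $B_n$ ($n\geq3$), $D_n$ ($n\geq4$) and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$. The bad primes are these, together with $2$ for $C_n$ ($n\geq2$) and $3$ for $G_2$. We use two known results.
\begin{itemize}
\item The ring $H^*(G/B,\mathbb F_p)$ is generated by $H^2$ if and only if $p$ is not a torsion prime of any factor (cf.\ [B], [D]).
\item $\Rep(T)$ is free of rank $|W|$ over $\Rep(G)$ (cf.\ [St]).
\end{itemize}
Over $\Q$, maps as in the next theorem are given by the Chern character (cf.\ [AH]). The use of the Springer morphism in good characteristic is familiar from [BR, \S9].

\begin{theorem}\label{good}
For a nonzero commutative ring $k$, the following are equivalent.

(a) There are surjective $k$-algebra homomorphisms $\Rep(L)\otimes k\to H^*(G/P,k)$ for all standard $P$, including $G$, compatible with restriction.

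(b) All bad primes of $G$ are invertible in $k$.

Moreover, let $G$ be simple and not of type $A$, and let $V(\lambda)$ have least Dynkin index. Then over $k=\Z[1/p:p\text{ bad}]$ these maps can be chosen so that their complexifications extend the $\xi^P_\lambda$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). By base change and the K\"unneth formula, we may take $G$ simple and $k=\Z[1/p:p\text{ bad}]$. We construct $W$-equivariant homomorphisms
$$S\xrightarrow{\ \iota\ }\Rep(T)\otimes k\xrightarrow{\ \zeta\ }H^*(G/B,k),\qquad\zeta\iota=\beta,$$
where $S$ is a polynomial ring and $\beta$ is surjective.

For $\SL_n$, take $S=\Z[x_1,\dots,x_n]$, $\iota(x_i)=t_i-1$ and $\zeta(t_i)=1+\beta(x_i)$. This is well defined since $\prod(1+\beta(x_i))=1$.

In the other types, take $S=S(X\otimes k)$ and $\iota=\theta^*$. The trace form on the coroot lattice is the Dynkin index times the form for which short coroots have square length $2$. The least index (cf.\ [KN, \S4]) and the discriminant of the latter form are as follows.
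$$\begin{array}{c|cccccccc}
&B_n&C_n&D_n&G_2&F_4&E_6&E_7&E_8\\\hline
\text{index}&2&1&2&2&6&6&12&60\\
\text{discriminant}&4&2^n&4&3&4&3&2&1
\end{array}$$
All entries are units in $k$, so \eqref{theta} has coefficients in $k$. Let $I$ be the augmentation ideal of $\Rep(T)\otimes k$, whose associated graded ring is $S$. We have $\sum n_\nu\nu=0$ and $\sum n_\nu(\mu,\nu)\nu=\mu$. So $\iota(\mu)$ lies in $I$ and has class $\mu$ in $I/I^2$. Hence $\iota$ induces an isomorphism $S/S_{>N}\simeq(\Rep(T)\otimes k)/I^{N+1}$, where $N=\dim G/B$. Its inverse followed by $\beta$ defines $\zeta$, and the complexification of $\zeta$ extends $\xi$.

In both cases, equivariance shows that $\zeta$ maps $\Rep(L)\otimes k$ into $H^*(G/P,k)$. Let $w\in W^P$, and let $w_L$ be the longest element of $W_L$. Choose $f\in S$ with $\beta(f)=\epsilon_{ww_L}$. The iterated divided difference $\partial_{w_L}f$ lies in $S^{W_L}$, and $\zeta\iota(\partial_{w_L}f)=\epsilon_w$. This proves surjectivity.

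\smallskip
(a)$\Rightarrow$(b). Otherwise, by base change, (a) holds for an algebraically closed field $k$ of bad characteristic $p$. The local algebra $H=H^*(G/B,k)$ is a quotient of $k[T]$, so its maximal ideal $\frm$ satisfies $\dim\frm/\frm^2\leq\ell=\dim H^2$. Thus $H$ is generated by $H^2$, and $p$ is not a torsion prime. So either $p=2$ and $G$ has a factor $C_n$ with $n\geq2$, or $p=3$ and $G$ has a factor $G_2$.

By compatibility with $P=G$, the algebra $H$ is a quotient of the coordinate ring of a fiber of $T\to T/W$. Both have dimension $|W|$, so they are equal. The fiber is therefore supported at one point, which is fixed by $W$. Translating by this point, we get $H\simeq k[T]/J$, where $J$ is generated by the $W$-invariants vanishing at $1$.

Since $H$ is graded and generated by $H^2$, it has the following property:
\begin{equation}\label{sq}
u\in\frm,\ u^2\in\frm^3\quad\Longrightarrow\quad v^2=0\ \text{ for some }v\equiv u\bmod\frm^2 .
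\end{equation}
Indeed, take for $v$ the component of $u$ in $H^2$. This property passes to retracts of a local algebra, and hence to the tensor factors of $k[T]/J$. So it suffices to show that it fails for $k[T]/J$ when $G$ is one of the two simple groups above. We compute in the completed local ring of $T$ at $1$, whose maximal ideal we now denote by $\frm$.

{\it Type $C_n$, $p=2$.} Put $x_i=t_i-1$ and $u=\sum x_i$. The ideal $J$ is generated by the elementary symmetric functions of $t_i+t_i^{-1}-2=x_i^2/(1+x_i)$. So $J+\frm^4=(u^2+\sum x_i^3)+\frm^4$, and $u^2\in J+\frm^3$. If $v\equiv u\bmod\frm^2$, then $v^2\equiv u^2\bmod\frm^4$. So $v^2\in J$ would imply that $u^2$ divides $\sum x_i^3$. This is false, since $x_1^3+x_2^3$ has no repeated factor.

{\it Type $G_2$, $p=3$.} Write $T=\{t_1t_2t_3=1\}$, $a=\sum t_i$, $b=\sum t_i^{-1}$ and $f=a+b$. Then $J=(f,ab)=(f,(a-b)^2)$ and $a-b=\prod(t_i-1)$. So $f\in J\subset(f)+\frm^6$. Write $t_1=rs$ and $t_2=r/s$, and use the formal coordinates $x=r^{1/2}-r^{-1/2}$ and $y=s^{1/2}-s^{-1/2}$. Then
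$$f=(2+x^2)(2+y^2)+(2+x^2)^2-2=(2+x^2)y^2+x^4,$$
so $y^2\in J+\frm^3$. Suppose that $v\equiv y\bmod\frm^2$ and $v^2\in J$. Comparing quadratic terms shows that $f$ is a unit times $v^2$ modulo $\frm^6$. Hence $f$ and $\partial f/\partial y=2(2+x^2)y$ lie in $(v)+\frm^5$, and therefore so does $x^4$. But the quotient by this ideal is $k[x]/(x^5)$. So \eqref{sq} fails in this case too.
\end{proof}

\end{document}
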